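\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[width=15cm,height=22cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\uA}{\underline{A}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uS}{\underline{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cin}{\mathcal{C}^\infty}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\id}{\operatorname{id}}
\newcommand{\VB}{\mathbb{VB}\text{-Lie}_n(\uA)}
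\newcommand{\DVB}{\mathbb{DVB}\text{-Lie}_n(\uA)}
\newcommand{\Rep}{\mathbb{R}\text{ep}^{n+1}(\uA)}

\title{Higher VB-algebroids and representations up to homotopy:\\
a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papantonis proved that the VB-Lie $n$-algebroids over a split Lie $n$-algebroid $\uA$ form a category equivalent to that of the $(n+1)$-term representations up to homotopy of $\uA$. We give a short proof of this theorem. For every $n$, the linearity axioms together say that one map, multiplication by $2$ in the fibres over $\uA$, is an automorphism. The representation is dual to an eigenspace of this automorphism. The argument includes a proof that double vector bundles can be decomposed.

\medskip\noindent
\textbf{Keywords:} Lie $n$-algebroid, VB-algebroid, double vector bundle, representation up to homotopy, homological vector field.
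\end{abstract}

\section{Introduction}

The adjoint representation of a Lie algebroid has two descriptions. The algebraic one is a representation up to homotopy on a complex of vector bundles \cite{AC}. The geometric one is the tangent prolongation, which is a VB-algebroid, that is, a vector bundle in the category of Lie algebroids. Gracia-Saz and Mehta \cite{GM} showed that VB-algebroids correspond in general to $2$-term representations up to homotopy. Drummond, Jotz Lean and Ortiz \cite{DJO} extended the correspondence to morphisms.

\paragraph*{Higher linear structures}
Jotz Lean, Mehta and Papantonis \cite{JMP} introduced VB-Lie $n$-algebroids and matched the decomposed ones with $(n+1)$-term representations. The thesis of Papantonis completes this to the following result \cite[Section 8.5]{P}.

\begin{theorem*}
Let $\uA$ be a split Lie $n$-algebroid. The category of VB-Lie $n$-algebroids over $\uA$, the category of decomposed ones, and the category of $(n+1)$-term representations up to homotopy of $\uA$ are equivalent.
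\end{theorem*}

\paragraph*{What is simplified}
A VB-Lie $n$-algebroid $\uD$ is defined by conditions on its anchor and brackets, whereas a representation is defined by a differential. The work lies in passing from one to the other. The proof in \cite{P} quotes the decomposition theorem for double vector bundles and passes to the dual double vector bundles. It then expands the homological vector field $\Q_{\uD}$ into components and examines them by type, with a separate argument on flows of vertical lifts for the anchor terms.

We replace this analysis by the single equation
\[
\delta^\star\circ\Q_{\uD}=\Q_{\uD}\circ\delta^\star ,
\]
where $\delta$ is multiplication by $2$ in the fibres of $\uD\to\uA$. Linear sections are the eigenvectors of $\delta^\star$ with eigenvalue $1$, and core sections are those with eigenvalue $\frac12$. The eigenvalues $\frac14,\frac18,\ldots$ do not occur. So the bracket axioms just say that eigenvalues multiply, which means that $\delta$ is an automorphism. This handles all arities and both implications at once. No component of $\Q_{\uD}$ is computed and no dual double vector bundle appears. The same map $\delta$ serves to prove the decomposition theorem.

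\paragraph*{Outline of the paper}
Section \ref{sec:prelim} recalls the basic notions and proves two lemmas on doubling. Section \ref{sec:main} proves the criterion above (Proposition \ref{prop:criterion}). It then establishes the correspondence on objects (Theorem \ref{thm:objects}), on morphisms (Proposition \ref{prop:morphisms}) and on categories (Theorem \ref{thm:main}).

\paragraph*{Relation to other work}
The only earlier proof for general $n$ known to us is that of \cite{JMP,P}. We keep its formula for the representation, namely the restriction of $\Q_{\uD}$ to linear functions. This idea goes back to Va\u{\i}ntrob \cite{V} and Mehta \cite{Me}. Studying double vector bundles through their scalar multiplications is due to Grabowski and Rotkiewicz, and Lemma \ref{lem:doubling}(b) is \cite[Theorem 2.4]{GR} with one scalar in place of all.

The closest earlier work concerns $n=1$. In that case VB-algebroids were characterised by the homogeneity of their differential in \cite{GM}. Bursztyn, Cabrera and del Hoyo \cite[Theorem 3.4.3]{BCH} characterised them by an action of the monoid $(\mathbb{R},\cdot)$ through Lie algebroid morphisms. Bruce, Grabowski and Vitagliano \cite[Section 2.4]{BGV} used the latter description and the decomposition theorem to recover $2$-term representations. Proposition \ref{prop:criterion} is a version of these criteria for all $n$, with a direct proof. The decomposition theorem is known \cite{GR,HJ,MP}, and our proof of it is a variant of the linearisation argument of Meinrenken and Pike \cite[Appendix A]{MP}. None of the results in this paragraph or the previous one is used as an input.

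\paragraph*{Notation and conventions}
Manifolds and maps are smooth, vector bundles are real and of finite rank, and $n\geq1$. Graded bundles are underlined. The summand $F[i]$ has degree $-i$, so its dual has degree $i$. We write $\uS$ for the graded symmetric algebra. Tensor products of modules are taken over $C^\infty(M)$.

\section{Preliminaries}\label{sec:prelim}

This section fixes the definitions and lists the standard facts that we use. It ends with the two lemmas on doubling.

\subsection{Split Lie $n$-algebroids}

A graded vector bundle $\uF=F_1[1]\oplus\ldots\oplus F_n[n]$ over $N$ is a \textbf{split $[n]$-manifold} with algebra of functions $\cin(\uF)=\Gamma(\uS(\uF^*))$. A \textbf{morphism} $G\colon\uF\to\uF'$ over $g\colon N\to N'$ is a degree-preserving algebra morphism $G^\star\colon\cin(\uF')\to\cin(\uF)$ that equals $g^*$ in degree $0$. It need not come from a bundle map. A \textbf{split Lie $n$-algebroid} is such an $\uF$ with a degree $1$ derivation $\Q$ of $\cin(\uF)$ satisfying $\Q^2=0$. Morphisms of split Lie $n$-algebroids are required to intertwine these derivations.

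By \cite{SZ} and \cite[Section 3.3]{BP}, giving $\Q$ is equivalent to giving an anchor $\rho\colon F_1\to TN$ and brackets of degree $1$ on $\Gamma(\uF)$, of arities $1,\ldots,n+1$, that satisfy the $L_\infty$-identities. The brackets are $C^\infty(N)$-multilinear, except that the binary one obeys the Leibniz rule with respect to $\rho$. In terms of the contractions $\iota_s$, the correspondence is
\[
\rho(s)f=\pm\,\iota_s\Q f,\qquad
\langle\xi,\lb s_1,\ldots,s_k\rb\rangle
=\pm\,\big([\ldots[\Q,\iota_{s_1}],\ldots,\iota_{s_k}]\,\xi\big)\big|_N
\]
for $f\in C^\infty(N)$ and $\xi\in\Gamma(\uF^*)$. The signs depend only on the arity and the degrees. Since these formulae involve no choices, they have the following consequence, which is all that we need from them.
\begin{itemize}
\item[(N)] An automorphism of the graded vector bundle $\uF$, over any diffeomorphism of $N$, commutes with $\Q$ if and only if it preserves the anchor and the brackets.
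\end{itemize}

\subsection{Representations up to homotopy and their duals}\label{sec:reps}

Fix a split Lie $n$-algebroid $(\uA,\Q_{\uA})$ over $M$ and put $\cA=\cin(\uA)$. A \textbf{representation up to homotopy} on a graded vector bundle $\uE\to M$ is a degree $1$ operator $\cD$ on $\cA\otimes\Gamma(\uE)$ such that
\[
\cD^2=0\qquad\text{and}\qquad
\cD(\alpha e)=\Q_{\uA}(\alpha)e+(-1)^{|\alpha|}\alpha\,\cD e
\]
for $\alpha\in\cA$ and $e\in\cA\otimes\Gamma(\uE)$. A \textbf{morphism} is an $\cA$-linear map of degree $0$ that commutes with the differentials. We denote by $\Rep$ the category of representations on bundles of the form $\uE=V[0]\oplus C_1[1]\oplus\ldots\oplus C_n[n]$.

The $\cA$-valued pairing of $\cA\otimes\Gamma(\uE^*)$ with $\cA\otimes\Gamma(\uE)$ is perfect. Hence the usual formula
\[
\Q_{\uA}\langle\varphi,e\rangle=\langle\cD^*\varphi,e\rangle+(-1)^{|\varphi|}\langle\varphi,\cD e\rangle
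\]
is a bijection between the operators $\cD$ and $\cD^*$ that obey the Leibniz rule. For a degree $0$ module map $\mu$ with transpose $\mu^t$, this formula gives
\begin{align*}
\langle(\cD^*)^2\varphi,e\rangle&=-\langle\varphi,\cD^2e\rangle,\\
\langle(\cD^*\mu^t-\mu^t\cD'^*)\varphi',e\rangle&=(-1)^{|\varphi'|}\langle\varphi',(\cD'\mu-\mu\cD)e\rangle .
\end{align*}
So representations on $\uE$ are in bijection with representations on $\uE^*$, and morphisms are in bijection with their transposes.

\subsection{Double vector bundles, doubling and decompositions}

A \textbf{double vector bundle} $(D,V,A,M)$ consists of vector bundles $\pi_V\colon D\to V$ and $\pi_A\colon D\to A$ over vector bundles $V\to M$ and $A\to M$, such that the structure maps of each bundle structure on $D$ are morphisms for the other \cite[Chapter 9]{Ma}. A \textbf{morphism} is a map that is a vector bundle morphism for both structures. The \textbf{core} $C\to M$ is the intersection of the kernels of $\pi_V$ and $\pi_A$. The two linear structures agree on $C$.

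Let $h_t$ be the scalar multiplication of $D\to A$. It is an endomorphism of the vector bundle $D\to V$ and covers $v\mapsto tv$. We call the automorphism $\delta=h_2$ the \textbf{doubling map}.

A section of $D\to V$ is \textbf{linear} if it is a vector bundle morphism from $V\to M$ to $D\to A$. A \textbf{core section} is one of the form $v_m\mapsto 0^D_{v_m}+_A c(m)$ with $c\in\Gamma(C)$.

The \textbf{decomposed} double vector bundle $V\times_MA\times_MC$ has fibres $A_m\oplus C_m$ over $V$ and fibres $V_m\oplus C_m$ over $A$. Its doubling map is
\begin{equation}\label{eq:delta}
\delta(v,a,c)=(2v,a,2c).
\end{equation}
A section $v\mapsto(v,a(v),c(v))$ is linear when $a$ is fibrewise constant and $c$ is fibrewise linear. It is a core section when $a=0$ and $c$ is fibrewise constant. In particular, the linear and core sections generate all sections over $C^\infty(V)$. A \textbf{decomposition} of $D$ is an isomorphism $D\to V\times_MA\times_MC$ that induces the identity on $V$, $A$ and $C$.

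\begin{lemma}\label{lem:doubling}
\begin{enumerate}
\item[(a)] Let $F$ be a smooth map between finite-dimensional vector spaces with $F(2u)=2^kF(u)$ for all $u$. Then $F$ is linear if $k=1$, constant if $k=0$, and zero if $k<0$.
\item[(b)] A smooth map $F$ between the total spaces of two vector bundles that commutes with multiplication by $2$ is a vector bundle morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j\to\infty$ in $F(u)=2^{jk}F(2^{-j}u)$. The limit is $0$ if $k<0$ and $F(0)$ if $k=0$. If $k=1$, then $F(0)=0$ and the limit is $\mathrm{d}_0F(u)$.

(b) The base point of $F(u)$ equals that of $F(2^{-j}u)$ for every $j$. By continuity it equals that of $F(0\cdot u)$. Thus $F$ maps fibres to fibres, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Every double vector bundle has a decomposition.
\end{lemma}

\begin{proof}
Let $D|_M$ be the restriction of $D\to V$ to the zero section. The bundle map $\pi_A\colon D|_M\to A$ has kernel $C$, and it is onto because $D|_M$ contains the zero section of $D\to A$. Choose a projection $D|_M\to C$. Using a partition of unity, extend it to a vector bundle morphism $r$ from $D\to V$ to $C\to M$ that covers $V\to M$. For $d\in D$ over $m\in M$, put
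\[
\kappa(d)=\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}r(h_td)\in C_m .
\]
On each fibre of $D\to V$ the map $\kappa$ is linear, because every $r\circ h_t$ is. On each fibre of $D\to A$ it is linear, because it is the differential of $r$ at the origin of that fibre. On $C$ it is the identity. Hence
\[
(\pi_V,\pi_A,\kappa)\colon D\to V\times_MA\times_MC
\]
is a morphism of double vector bundles that induces the identity on $V$, $A$ and $C$. As a bundle map over $V$, it is invertible along the zero section, and therefore near it. It also commutes with $\delta$, so it is invertible over $v$ whenever it is invertible over some $2^{-j}v$. Thus it is invertible everywhere.
\end{proof}

\section{Higher split VB-algebroids}\label{sec:main}

In this section we recall the category of VB-Lie $n$-algebroids, express its axioms through the doubling map, and deduce the equivalence.

\subsection{The classical description}

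Let $(D_i,V,A_i,M)$ be double vector bundles with cores $C_i$, for $i=1,\ldots,n$. Form the sum $\uD=\bigoplus_iD_i[i]$ over $V$ and the sums $\uA=\bigoplus_iA_i[i]$ and $\uC=\bigoplus_iC_i[i]$ over $M$. Doubling, decompositions, linear sections and core sections of $\uD$ are understood summand by summand.

\begin{definition}[{\cite[Definition 8.1.1]{P}}]
A split Lie $n$-algebroid structure $\Q_{\uD}$ on $\uD\to V$ makes $(\uD,V,\uA,M)$ a \textbf{VB-Lie $n$-algebroid} if the following conditions hold.
\begin{enumerate}
\item[(L1)] The anchor $\rho\colon D_1\to TV$ is a morphism of double vector bundles.
\item[(L2)] The components $D_i\to D_{i-1}$ of the unary bracket are morphisms of double vector bundles.
\item[(L3)] A bracket of $p$ core sections and any number of linear sections is linear if $p=0$, a core section if $p=1$, and zero if $p\geq2$.
\end{enumerate}
\end{definition}

Set $\uE=V[0]\oplus\uC$. After a decomposition has been chosen, we have
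\begin{equation}\label{eq:functions}
\cin(\uD)=C^\infty(V)\otimes\Gamma\big(\uS(\uA^*\oplus\uC^*)\big).
\end{equation}
We regard sections of $V^*$ as functions on $V$. The algebra \eqref{eq:functions} then contains the \textbf{basic functions} $\cA$ and the \textbf{linear functions}
\[
\cL=\cA\otimes\Gamma(\uE^*).
\]
Lemma \ref{lem:weights} will show that these two subspaces do not depend on the decomposition.

\begin{definition}
A VB-Lie $n$-algebroid lies \textbf{over} $(\uA,\Q_{\uA})$ if $\Q_{\uD}$ restricts to $\Q_{\uA}$ on $\cA$. A \textbf{morphism} between two of these is a morphism of Lie $n$-algebroids $G\colon\uD\to\uD'$ such that $G^\star$ is the identity on $\cA$ and $G^\star(\cL')\subset\cL$. The resulting category is $\VB$. Its full subcategory of decomposed objects is $\DVB$.
\end{definition}

In \cite[Definition 8.1.3]{P}, a morphism is required to fix the basic functions and to have bidegree $(0,0)$. This is the same condition, because the bigraded algebra used there is generated by the basic and linear functions.

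\subsection{The supergeometric description}

The doubling map is an automorphism of the graded vector bundle $\uD\to V$. It therefore acts by pull-back on functions, and on sections by $(\delta^\star s)(v)=\delta^{-1}(s(2v))$. We say that a function or section has \textbf{weight} $w$ if $\delta^\star$ multiplies it by $2^w$.

\begin{lemma}\label{lem:weights}
The sections of weight $0$ are the linear sections, those of weight $-1$ are the core sections, and those of weight at most $-2$ vanish. The functions of weight $0$ are the basic functions, and those of weight $1$ are the linear functions.
\end{lemma}

\begin{proof}
Choose a decomposition, by Lemma \ref{lem:decomposition}. By \eqref{eq:delta}, a section $v\mapsto(v,a(v),c(v))$ has weight $w$ exactly when
\[
a(2v)=2^wa(v)\qquad\text{and}\qquad c(2v)=2^{w+1}c(v).
\]
A function is a finite sum of fibre-preserving maps $\xi_p\colon V\to\uS(\uA^*)\otimes\uS^p(\uC^*)$, where $\uS^p$ is the $p$-th symmetric power. It has weight $w$ exactly when $\xi_p(2v)=2^{w-p}\xi_p(v)$ for all $p$. Now apply Lemma \ref{lem:doubling}(a) on each fibre of $V$.
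\end{proof}

\begin{proposition}\label{prop:criterion}
A split Lie $n$-algebroid structure $\Q_{\uD}$ on $\uD\to V$ is a VB-Lie $n$-algebroid structure if and only if it commutes with $\delta^\star$.
\end{proposition}

\begin{proof}
Write $\delta_V(v)=2v$. By (N), the derivation $\Q_{\uD}$ commutes with $\delta^\star$ if and only if
\begin{align}
\rho\circ\delta&=T\delta_V\circ\rho,\label{eq:anchor}\\
\delta^\star\lb s_1,\ldots,s_k\rb&=\lb\delta^\star s_1,\ldots,\delta^\star s_k\rb\label{eq:brackets}
\end{align}
for all $k$ and all sections $s_1,\ldots,s_k$.

The map $T\delta_V$ is multiplication by $2$ in $TV\to TM$. So \eqref{eq:anchor} is equivalent to (L1), by Lemma \ref{lem:doubling}(b). In the same way, \eqref{eq:brackets} for $k=1$ is equivalent to (L2).

Suppose that $p$ of the $s_j$ are core sections and the others are linear. Then \eqref{eq:brackets} says that their bracket has weight $-p$. By Lemma \ref{lem:weights}, this is exactly (L3).

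It remains to see that \eqref{eq:anchor}, together with \eqref{eq:brackets} for linear and core sections, implies \eqref{eq:brackets} for all sections. Multiply one argument by $f\in C^\infty(V)$. By \eqref{eq:anchor}, the Leibniz terms on the two sides of \eqref{eq:brackets} agree, so the difference of the two sides is multiplied by $\delta^\star f$. The claim follows because the linear and core sections generate all sections.
\end{proof}

In particular, a VB-Lie $n$-algebroid structure preserves the eigenspaces $\cA$ and $\cL$ of $\delta^\star$. It therefore lies over a unique Lie $n$-algebroid structure on $\uA$.

\subsection{VB-Lie $n$-algebroids and $(n+1)$-term representations}

Let $\uD$ be decomposed. Over a small open subset of $M$, choose coordinates $x^a$ of the graded manifold $\uA$, including those of $M$, and a homogeneous frame $y^j$ of $\uE^*$. Together these are coordinates on $\uD$. The $x^a$ are basic and the $y^j$ are linear, so the chain rule gives the following principle.
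\begin{itemize}
\item[(U)] A morphism into $\uD$ is determined by its action on $\cA$ and $\cL$. The same is true of a derivation along such a morphism, and in particular of a vector field on $\uD$.
\end{itemize}

\begin{theorem}\label{thm:objects}
Let $(\uD,V,\uA,M)$ be decomposed, with core $\uC$. The formula $\cD^*=\Q_{\uD}|_{\cL}$ is a bijection between the VB-Lie $n$-algebroid structures on $\uD$ over $(\uA,\Q_{\uA})$ and the representations up to homotopy $\cD$ of $\uA$ on $V[0]\oplus\uC$.
\end{theorem}

\begin{proof}
A VB-Lie $n$-algebroid structure $\Q_{\uD}$ preserves $\cL=\cA\otimes\Gamma(\uE^*)$. Its restriction squares to zero and obeys the Leibniz rule, so it is a representation on $\uE^*$. By (U), this restriction determines $\Q_{\uD}$.

Conversely, let $\cD^*$ be a representation on $\uE^*$, and define locally
\[
\Q_{\uD}=\sum_a\Q_{\uA}(x^a)\frac{\partial}{\partial x^a}+\sum_j\cD^*(y^j)\frac{\partial}{\partial y^j}.
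\]
This vector field equals $\Q_{\uA}$ on basic functions. By the Leibniz rule, it equals $\cD^*$ on linear functions. The local definitions therefore agree on overlaps, by (U). The two vector fields
\[
\Q_{\uD}^2\qquad\text{and}\qquad(\delta^\star)^{-1}\circ\Q_{\uD}\circ\delta^\star-\Q_{\uD}
\]
vanish on $\cA$ and $\cL$, so they are zero by (U). By Proposition \ref{prop:criterion}, $\Q_{\uD}$ is a VB-Lie $n$-algebroid structure.

Finally, representations on $\uE^*$ and on $\uE$ are in bijection by Section \ref{sec:reps}.
\end{proof}

\begin{proposition}\label{prop:morphisms}
Let $\uD$ and $\uD'$ be objects of $\DVB$, with representations $(\uE,\cD)$ and $(\uE',\cD')$. The formula $\mu^t=G^\star|_{\cL'}$ is a bijection between the morphisms $G\colon\uD\to\uD'$ and the morphisms $\mu\colon(\uE,\cD)\to(\uE',\cD')$.
\end{proposition}

\begin{proof}
First ignore the differentials. If $G^\star$ fixes $\cA$ and maps $\cL'$ into $\cL$, then its restriction $\nu\colon\cL'\to\cL$ is $\cA$-linear of degree $0$. By (U), $\nu$ determines $G$.

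Every such $\nu$ arises in this way. Indeed, its degree $0$ part $\Gamma(V'^*)\to\Gamma(V^*)$ is the transpose of a bundle map $g\colon V\to V'$. By \eqref{eq:functions}, there is an algebra morphism $G^\star$ that equals $g^*$ on $C^\infty(V')$, the identity on $\Gamma(\uA^*)$, and $\nu$ on $\Gamma(\uC'^*)$. It fixes $\cA$ and restricts to $\nu$ on $\cL'$.

Now $\Q_{\uD}\circ G^\star-G^\star\circ\Q_{\uD'}$ is a derivation along $G$. It vanishes on $\cA$ and equals $\cD^*\nu-\nu\cD'^*$ on $\cL'$. By (U), $G$ is a morphism of Lie $n$-algebroids if and only if $\cD^*\nu=\nu\cD'^*$. By Section \ref{sec:reps}, this holds if and only if $\nu=\mu^t$ for a morphism of representations $\mu$, which is then unique.
\end{proof}

\begin{theorem}\label{thm:main}
The categories $\DVB$ and $\Rep$ are isomorphic, and both are equivalent to $\VB$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:objects} and Proposition \ref{prop:morphisms} give bijections on objects and on morphisms. These respect identities and composition, since pull-back and transposition both reverse the order of composition. This proves the first assertion.

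For the second, take an object of $\VB$ and transport its structure along a decomposition given by Lemma \ref{lem:decomposition}. The decomposition fixes $\cA$ and commutes with $\delta$. By Lemma \ref{lem:weights} and Proposition \ref{prop:criterion}, it is thus an isomorphism in $\VB$ onto an object of $\DVB$. Hence the inclusion of this full subcategory is an equivalence.
\end{proof}

\subsection{Dependence on the decomposition}

The module $(\cL,\Q_{\uD}|_{\cL})$ is defined without choices. A decomposition only identifies it with $\cA\otimes\Gamma(\uE^*)$. This recovers the change of decomposition described in \cite[Section 8.6]{P}.

\begin{corollary}
Two decompositions of a VB-Lie $n$-algebroid differ by a map
\[
(v,a,c)\mapsto(v,a,c+\Delta(a,v)),\qquad\Delta\in\bigoplus_i\Gamma(A_i^*\otimes V^*\otimes C_i).
\]
The two representations are isomorphic through the transpose of $\id+\Delta^*$. Here $\Delta^*$ is the $\cA$-linear map that vanishes on $\Gamma(V^*)$ and sends $\gamma\in\Gamma(\uC^*)$ to $\langle\gamma,\Delta\rangle$.
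\end{corollary}

\begin{proof}
The third component of the transition map is linear for both bundle structures and is the identity on the core. Since
\[
(v,a,c)=(v,a,0)+_V\big((v,0,0)+_A(0,0,c)\big),
\]
it has the stated form. The transition map is an isomorphism in $\DVB$, and its pull-back on linear functions is $\id+\Delta^*$. Proposition \ref{prop:morphisms} finishes the proof.
\end{proof}

\end{document}
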